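\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\begin{center}
{\Large\bf Exact Thresholds for the Dynamical Instability\\[3pt]
of Holographic Nuclear Matter}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine analytically which Chern-Simons couplings $\kappa$ make the nuclear matter phase of the Sakai-Sugimoto model unstable toward a helical wave. We keep the full DBI action and allow any temperature and brane separation. The Chern-Simons term acts with opposite signs on the two halves of the flavor brane, so the wave has no definite reflection parity. For pointlike baryons held in place, the critical coupling is then exactly $\kappa=1$, twice its value in the quark-gluon plasma. In the confined phase the critical density diverges as $(\kappa-1)^{-3}$, with a coefficient that we find in closed form. The string value $\kappa=3/2$ is therefore unstable at high density. If the baryons move as an ideal fluid and the cusp is not close to a horizon, the critical coupling rises to exactly $3/2$, but any viscosity or rigidity returns it to $1$. We also show that the other $U(1)$ and embedding modes are stable when the cusp is held fixed, and that baryons relaxed along the holographic direction have no helical instability at the string coupling.
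\end{abstract}

\section{Introduction}

Dense QCD is hard to treat from first principles. The sign problem obstructs lattice simulation, and perturbation theory applies only at very high density. At large $N_c$ and weak coupling, the quark Fermi sea is known to form a standing chiral wave \cite{DGR}. It is natural to ask whether translation symmetry is also broken at strong coupling.

Holography offers a mechanism. Domokos and Harvey \cite{DH} showed that at finite baryon density the Chern-Simons (CS) term mixes vector and axial mesons and can make them condense. Nakamura, Ooguri and Park \cite{NOP} found a helical instability of charged black branes. Chuang, Dai, Kawamoto, Lin and Yeh \cite{CDKLY} studied the effect in the Sakai-Sugimoto model \cite{SS} with the pointlike baryons of \cite{BLL}. For one choice of brane separation and coupling, they found numerically a helical instability of nuclear matter at high density. They left the stability of the other modes open.

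Later work dealt mostly with other states. Ooguri and Park \cite{OP} found the critical coupling of the quark-gluon plasma (QGP) from a harmonic oscillator limit, an idea that we will reuse. An axial chemical potential was treated in \cite{BPZ}, and bottom-up models in \cite{VQCD}. De Boer, Chowdhury, Heller and Jankowski \cite{dB} looked for the helical mode when the baryons spread along the holographic direction \cite{Rozali}, and found none. Recently a chiral density wave, which involves different, non-Abelian fields, was constructed in holographic nuclear matter \cite{KPS}. To our knowledge, the critical coupling of the nuclear matter phase has not been determined.

In this paper we determine it. We normalize the CS coupling $\kappa$ as in the master equation of \cite{CDKLY}, so that string theory gives $\kappa=3/2$. Let $n$ be the baryon density, $U_c$ the radial position of the baryons, and $\nu=n/U_c^{5/2}$. Our results are the following.

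\begin{enumerate}
\item For pointlike baryons held in place and $\kappa\le1$, no helical mode grows, at any density, temperature or brane separation. For each $\kappa>1$, every solution with large enough $\nu$ is unstable. At fixed $U_c$ and background geometry, the instability persists as $n$ increases.
\item In the confined phase the critical density obeys the asymptotic law \eqref{law} as $\kappa\to1$. At $\kappa=3/2$ it satisfies $2.5\le\nu_{\rm crit}\le250$.
\item If the baryons move as an ideal fluid, the critical coupling is exactly $3/2$, and no helical mode grows at that value. This holds in the confined phase, and in the deconfined phase when the horizon radius obeys $U_T\le0.736\,U_c$. Any viscosity or shear rigidity restores the onset of results 1 and 2.
\item If the baryons are in equilibrium along the holographic direction, no helical mode grows for $\kappa\le3/2$.
\item With the cusp held fixed, the embedding and the remaining $U(1)$ modes are stable for every $\kappa$ and $n$.
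\end{enumerate}

Table \ref{tab} compares these results with the QGP. They confirm the qualitative conclusion of \cite{CDKLY} for baryons held in place, but they correct its phase boundary. Result 4 proves the absence found in \cite{dB}, for all densities.

\begin{table}[h]
\centering
\begin{tabular}{lcl}
State & Critical $\kappa$ & Helical modes at $\kappa=3/2$\\ \hline
QGP (known \cite{OP}) & $1/2$ & unstable at high density\\
Cusp, fixed, viscous or rigid baryons & $1$ & unstable at high density\\
Cusp, ideal baryon fluid & $3/2$ & stable\\
Radially relaxed baryons & $\ge3/2$ & stable
\end{tabular}
\caption{Critical Chern-Simons couplings at finite baryon density.}
\label{tab}
\end{table}

In section 2 we review the background and derive an inequality that all cusp solutions obey. In section 3 we obtain the master equation and its junction condition. Section 4 contains the proofs, and we conclude in section 5.

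\section{The Model of Holographic QCD}

We set the curvature radius to one and write both $D4$ backgrounds as
\be
ds_{10}^2=U^{3/2}\left(-h_t\,dt^2+d\vec x^{\,2}+h_4\,dx_4^2\right)
+U^{-3/2}\Big(\frac{dU^2}{h}+U^2d\Omega_4^2\Big),\qquad h=1-\frac{U_*^3}{U^3}.
\ee
Here $(h_t,h_4,U_*)=(1,h,U_{KK})$ in the confined, low temperature (LT) phase, and $(h,1,U_T)$ in the deconfined, high temperature (HT) phase. For $U(1)$ fields constant on $S^4$, the $D8$ action is proportional to
\be\label{action}
S=-\int d^5x\,U^{1/4}\sqrt{-\det(g+F)}+\frac\kappa3\int A\wedge F\wedge F .
\ee
The string value is $\kappa=3/2$, which is $\alpha=3/4$ in \cite{OP}. It does not depend on the 't Hooft coupling, unlike the value $\kappa\simeq1.018$ used in \cite{CDKLY}. We keep $\kappa>0$ free.

A baryon is a wrapped $D4$ brane of unit charge and mass $G/3$, where $G=U\sqrt{h_t}$. A uniform sheet of baryons at $U=U_c$ pulls the brane into a cusp and sends an electric flux $n$ along each half \cite{BLL}. Define
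\be
P=U^3h,\qquad W=\sqrt{U^5+n^2},\qquad
\gamma^2=\frac1{h_4}+Px_4'^2,\qquad \cos\theta=\frac1{\gamma\sqrt{h_4}} ,
\ee
where a prime denotes $d/dU$ on background quantities. A subscript $c$ denotes a value at the cusp.

We use a coordinate $s$ that covers the whole brane, with $|ds|=\gamma\,dU$ and $s=0$ at the cusp. The electric field is odd in $s$:
\be
E=\partial_sA_0=\frac nW\,\sgn s .
\ee
The energy of one half is $\int W\gamma\,dU+nG_c/3$. Varying $x_4$ and $U_c$ gives the equilibrium conditions of \cite{BLL},
\be\label{balance}
\sqrt P\,W\sin\theta=p=\text{const},\qquad
\cos\theta_c=\tfrac13\sqrt{h_{4,c}}\;E_c\,G_c',\qquad E_c=n/W_c .
\ee
With $\tau=P_c/P$, they imply $\sin^2\theta\le\tau$ and
\be\label{profile}
\frac{\cos^2\theta}{E^2}=\frac{1-\tau}{E_c^2}+\frac{\tau\,h_{4,c}\,G_c'^2}{9}+\frac{U^5-U_c^5}{n^2}.
\ee
The antipodal embedding is the LT case $P_c=0$.

The half separation of the branes is $L=\int\tan\theta\,(h_4P)^{-1/2}dU$. Since $\sin^2\theta\le\tau\le U_c^3/U^3$, we have $L\le{\rm const}\times(U_ch_ch_{4,c})^{-1/2}$. Thus $U_c$ is bounded at fixed $L$ and temperature, and large $n$ means large $\nu$.

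Two more coordinates will be useful, both vanishing at the cusp:
\be
dz=|E|\,ds,\qquad d\zeta=dz/h_t .
\ee
Both have finite range. In the rest of this section we show that every cusp solution obeys
\be\label{key}
G\ \ge\ |\zeta|+\delta_j\,G_c,\qquad
\delta_j=\frac{\sqrt\pi\,\Gamma(1-1/j)}{\Gamma(1/2-1/j)}>0 ,
\ee
with $j=3$ in the LT phase and $j=6/(3-h_c)>2$ in the HT phase. It is enough to show that
\be\label{diffineq}
(dG/d\zeta)^2\ge1-(G_c/G)^j .
\ee
Indeed, \eqref{key} then follows by integration, using the beta integral
\be\label{beta}
\int_1^\infty\big[(1-y^{-j})^{-1/2}-1\big]dy=1-\delta_j .
\ee
This integral also shows that $\delta_j$ increases with $j$. We will need $\delta_3>0.4311$ and $\delta_{5/2}>0.2774$.

\subsection{The low temperature phase}

Here $G=U$ and $\zeta=z$. Using $\cos^2\theta\ge1-\tau$ and $h(1-\tau)=1-U_c^3/U^3$, we find
\be\label{LT}
\Big(\frac{dU}{d\zeta}\Big)^2=\frac{h\cos^2\theta}{E^2}
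\ge\Big(1-\frac{U_c^3}{U^3}\Big)\Big(1+\frac{U^5}{n^2}\Big).
\ee
This contains \eqref{diffineq} with $j=3$.

\subsection{The high temperature phase}

We scale $U_T$ to one. Then $h=P/(1+P)$, $G'=(3-h)/(2\sqrt h)$ and $|dG/d\zeta|=hG'\cos\theta/|E|$. Direct substitution gives
\be
\frac1{(hG')^2}=1+\frac{4+3P}{P(3+2P)^2},\qquad
\frac{G_c'^2}9=\frac{(3+2P_c)^2}{36P_c(1+P_c)}\ge\frac1{4P_c}.
\ee
The force balance \eqref{balance} requires $1/E_c^2\ge G_c'^2/9$, and also $1/E_c^2\ge1$. Inserting these bounds into \eqref{profile}, with $P_c=\tau P$, we obtain
\be\label{HT}
\frac{\cos^2\theta}{(1-\tau)E^2}\ge\max\Big(1,\frac1{4P\tau}\Big)+\frac1{4P(1-\tau)} .
\ee
The right side is at least $1/(hG')^2$, as we check in two cases.
\begin{itemize}
\item If $P\le1/2$, it is at least $1/[4P\tau(1-\tau)]\ge1/P\ge1+1/(2P)$. This suffices because $(4+3P)/(3+2P)^2\le4/9$.
\item If $P>1/2$, its minimum over $\tau$ is at $\tau=1/(4P)$ and equals $1+1/(4P-1)$. The claim then reduces to $P^3-P+1\ge0$, which is true.
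\end{itemize}
Hence $(dG/d\zeta)^2\ge1-\tau$. Finally, $d\ln P/d\ln G=6/(3-h)\ge j$, so $\tau\le(G_c/G)^j$. This proves \eqref{diffineq}.

\section{Dynamical Instability}

We now perturb the embedding by $y=\delta x_4$ and the gauge field by $a_I$. By rotational symmetry, the transverse part of $a_i$ decouples from all other modes, including any displacement of the cusp. Expanding \eqref{action}, its Lagrangian is
\be
\frac12\int ds\Big[\frac{W}{U^3h_t}|\dot{\vec a}|^2-h_tW|\partial_s\vec a|^2
-\frac{U^2}{W}|\nabla\times\vec a|^2+2\kappa E\,\vec a\cdot\nabla\times\vec a\Big].
\ee
Take a helical wave, $\nabla\times\vec a=k\vec a$, with profile $\phi(s)e^{\sigma t}$. We obtain the master equation
\be\label{master}
-\partial_s(h_tW\partial_s\phi)+\Big(\frac{k^2U^2}{W}-2\kappa kE\Big)\phi
=-\sigma^2\frac{W}{U^3h_t}\phi .
\ee
On each half this is the equation of \cite{CDKLY}. Normalizable modes vanish at both ends of the brane. For baryons held in place, the variational principle requires $\phi$ and $\partial_s\phi$ to be continuous at the cusp. We let the baryons move in section \ref{moving}.

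The junction condition is where we depart from \cite{CDKLY}, which solved the equation on one half and took $\phi$ to be even or odd. Because $E$ is odd, the reflection $s\to-s$ reverses the helicity. For an even or odd $\phi$, comparing \eqref{master} with its mirror image gives $\kappa kE\phi=0$. So at $k\neq0$ there is no mode of definite parity. This is the vector-axial mixing of \cite{DH}. Imposing a Neumann condition on one half amounts to replacing $E$ by $|E|$, which describes an axial chemical potential \cite{BPZ}.

By reflection we may take $k\ge0$. Equation \eqref{master} is the eigenvalue problem $Q+\sigma^2N=0$ for the quadratic forms
\be\label{Qs}
N=\int ds\,\frac{W|\phi|^2}{U^3h_t},\qquad
Q=\int ds\Big[h_tW|\partial_s\phi|^2+\Big(\frac{k^2U^2}W-2\kappa kE\Big)|\phi|^2\Big].
\ee
With $q=k/n$, the potential energy takes the two equivalent forms
\begin{align}
\frac Qn&=\int dz\,\big[h_t|\partial_z\phi|^2+(q^2U^2-2\kappa q\sgn z)|\phi|^2\big]\label{Qz}\\
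&=\int d\zeta\,\big[|\partial_\zeta\phi|^2+(q^2G^2-2\kappa q\,h_t\sgn\zeta)|\phi|^2\big].\label{Qzeta}
\end{align}

In the coordinate $\zeta$, the potential and the weight in $N$ grow as the power $-4/3$ of the distance to the endpoints. This is weaker than an inverse square, so the spectrum is discrete by Hardy's inequality. A growing mode therefore exists if and only if $Q[\phi]<0$ for some normalizable $\phi$. We may take $\phi$ real, and we extend it by zero outside its range.

\section{Analytic Results}

\subsection{A solvable limit}

At high density $Q$ will reduce to an oscillator with a step in its potential. We first show that
\be\label{osc}
Q_0[\phi]=\int_{-\infty}^\infty dv\,\big[\phi_v^2+(v^2-2\sgn v)\phi^2\big]\ \ge\ 0 ,
\ee
and that $Q_0$ has a zero mode.

Let $\chi(v)$, $v\ge0$, be the positive decaying solution of $\chi''=v^2\chi$ with $\chi(0)=1$. Define
\be
\psi(v)=v\,\chi(|v|)-\chi'(|v|).
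\ee
On both sides of the origin $\psi'=\chi(|v|)-|v|\psi$, so $\psi$ and $\psi'$ are continuous. Differentiating once more gives $\psi''=(v^2-2\sgn v)\psi$.

The function $\chi'^2-v^2\chi^2$ has derivative $-2v\chi^2$ and vanishes at infinity, so it is positive. Since $\chi'<0$, this gives $\psi>0$. Thus $\psi$ is the ground state, and $Q_0[\phi]=\int\psi^2[(\phi/\psi)_v]^2\ge0$.

We will need three averages in the normalized state $\psi$. The decaying solution of $\chi''=(v^2+\lambda)\chi$ is a parabolic cylinder function, with
\[
-\chi'(0)/\chi(0)=2\,\Gamma\big(\tfrac{3+\lambda}4\big)/\Gamma\big(\tfrac{1+\lambda}4\big).
\]
At $\lambda=0$ this equals $r=2\Gamma(3/4)/\Gamma(1/4)$. Its derivative there equals $\int_0^\infty\chi^2$, which gives $\int_0^\infty\chi^2=\pi r/4$.

Put $Y=\chi^2$. For $v>0$ one has
\[
\psi(v)^2+\psi(-v)^2=Y'',\qquad \psi(v)^2-\psi(-v)^2=-2vY',\qquad Y'''=4v^2Y'+4vY .
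\]
Integrating the last equation against $1$ and $v^4$ gives $\int_0^\infty vY=r^2/2$ and $\int_0^\infty v^5Y=3r^2/5$. Hence $\int\psi^2=2r$, and
\be\label{moments}
\langle\sgn v\rangle=\frac\pi4,\qquad\langle|v|\rangle=\frac1{2r},\qquad
\langle|v|^7\rangle=\frac{63\,r}5 .
\ee

\subsection{The critical coupling}

\paragraph{Stability.} We claim that
\be\label{crit}
G\ge\kappa|\zeta|\ \text{ everywhere}\quad\Longrightarrow\quad Q\ge0\ \text{ for all }k .
\ee
The factor $h_t$ in \eqref{Qzeta} can be removed by a standard two-point rearrangement. For $\zeta>0$, let $\tilde\phi(\zeta)$ be the larger and $\tilde\phi(-\zeta)$ the smaller of $|\phi(\zeta)|$ and $|\phi(-\zeta)|$. This leaves $\int\phi_\zeta^2$ and $\int\zeta^2\phi^2$ unchanged. Since $h_t$ is even and lies between 0 and 1,
\[
\int h_t\sgn\zeta\;\phi^2\le\int_0^\infty\big|\phi(\zeta)^2-\phi(-\zeta)^2\big|=\int\sgn\zeta\;\tilde\phi^2 .
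\]
Therefore
\[
\frac Qn\ge\int d\zeta\,\big[\tilde\phi_\zeta^2+(\kappa^2q^2\zeta^2-2\kappa q\sgn\zeta)\tilde\phi^2\big].
\]
With $v=\sqrt{\kappa q}\,\zeta$, the right side is a multiple of $Q_0$, which proves \eqref{crit}. By \eqref{key}, every cusp solution in either phase is stable for $\kappa\le1$.

\paragraph{Instability.} In \eqref{Qz} we set
\[
v=\sqrt q\,z,\qquad w=\sqrt q\,U,\qquad \epsilon=\sqrt q\,U_c,\qquad \eta=\epsilon^{-5}\nu^{-2}.
\]
Then
\be\label{Qv}
\frac{Q}{n\sqrt q}=\int dv\,\big[h_t\phi_v^2+(w^2-2\kappa\sgn v)\phi^2\big],
\qquad w(0)=\epsilon,\qquad \frac{dw}{d|v|}\le\sqrt{1+\eta w^5},
\ee
where the bound follows from $|dU/dz|\le1/|E|$.

Choose the momentum so that $\epsilon=\nu^{-1/5}$, which makes $\eta=1/\nu$. As $\nu\to\infty$, we get $w\le|v|+o(1)$ on any bounded interval, uniformly in all other parameters. For a fixed $\phi$ of compact support, \eqref{Qv} is thus at most
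\[
Q_0[\phi]-2(\kappa-1)\int\sgn v\;\phi^2+o(1).
\]
For $\kappa>1$ this is negative when $\phi$ is a sufficiently wide truncation of $\psi$. Hence the critical coupling is exactly $\kappa=1$.

\paragraph{A single onset.} Fix $U_c$ and $U_*$. By \eqref{profile}, $|dU/dz|=\sqrt{h_4}\cos\theta/|E|$ decreases with $n$ at each $U$. So as $n$ grows, $U(z)$ and $h_t(U(z))$ decrease, and the range of $z$ widens. At fixed $q$ and $\phi(z)$, the form \eqref{Qz} can only decrease. An unstable solution therefore stays unstable at every higher density for which the cusp exists. This completes the proof of result 1.

\subsection{The critical density}

\paragraph{A lower bound.} Consider the LT phase with $\kappa>1$, and let $e(y)=(1+y^5/\nu^2)^{-1/2}\le E_c$ for $y\ge1$. From \eqref{LT} and \eqref{beta},
\[
\frac{|\zeta|}{U_c}\le E_c(1-\delta_3)+\int_1^{U/U_c}e(y)\,dy .
\]
If $\kappa E_c\le1$, the condition in \eqref{crit} holds at once. Otherwise $e$ exceeds $1/\kappa$ only for $y<y_*=[\nu^2(\kappa^2-1)]^{1/5}$. The integral is then at most
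\[
(U/U_c-1)/\kappa+(y_*-1)(E_c-1/\kappa).
\]
So the solution is stable whenever
\be\label{lower}
\big[\nu^2(\kappa^2-1)\big]^{1/5}\Big(1-\frac1{\kappa E_c}\Big)\le\delta_3,
\qquad E_c=\frac\nu{\sqrt{1+\nu^2}} .
\ee

For $\kappa=3/2$ and $\nu=2.5$ the left side is below $0.426$, so $\nu_{\rm crit}\ge2.5$.

For the value $\kappa\simeq1.018$ of \cite{CDKLY}, \eqref{lower} gives $\nu_{\rm crit}>1.5\times10^4$. That paper has $U_c\ge U_{KK}=0.1$, so the onset must lie above $n=47$. The LT onset reported there, $n\simeq9.7$, is thus a consequence of the parity condition.

\paragraph{An upper bound at the string coupling.} Let $\kappa=3/2$ and $\nu\ge250$, in either phase. In \eqref{Qs} we take
\[
\phi=e^{-b^2/2},\qquad b=s/\ell-1,\qquad \ell=\tfrac52U_c,\qquad k=n/(2\ell^2).
\]
Since $\gamma\ge1$, we have $U\le U_c+|s|\le\ell\,(1.4+|b|)$. Hence
\[
\frac{U^5}{2n^2}\le X\equiv\frac{(1.4+|b|)^5}{1280},\qquad
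\frac Wn\le1+X,\qquad E\ge\sgn s-X .
\]
We also use $h_t\le1$ and $W\ge n$. Writing $\overline{(\cdots)}$ for averages with weight $e^{-b^2}/\sqrt\pi$, we get
\be
\frac{\ell\,Q}{n\sqrt\pi}\le\overline{b^2(1+X)}+\tfrac14\,\overline{(0.4+|b+1|)^2}
-\tfrac32\big({\rm erf}(1)-\overline X\big).
\ee
The moments $\overline{|b|^m}=\Gamma(\frac{m+1}2)/\sqrt\pi$ give $\overline X<48/1280$ and $\overline{b^2X}<73/1280$. Also $\overline{|b+1|}={\rm erf}(1)+e^{-1}/\sqrt\pi<1.051$. The right side is therefore below $0.558+0.626-1.207<0$, and the solution is unstable. We have not tried to optimize the constants $2.5$ and $250$.

\paragraph{The law near threshold.} In the LT phase, fix $U_{KK}/U_c$ and set $U_c=1$. We show that, as $\kappa\to1^+$,
\be\label{law}
(\kappa-1)^3\,\nu_{\rm crit}\ \longrightarrow\
\Big(\frac{12}{5\pi}\Big)^3\sqrt{\frac{21}2}\;\frac{\Delta^{5/2}}{r^2}\simeq3.16\,\Delta^{5/2},
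\ee
where
\[
\Delta=1-\int_1^\infty dU\,\Big[\Big(1-\frac{1-h_c^2/9}{U^3}\Big)^{-1/2}-1\Big].
\]
Note that $\Delta\ge\delta_3$, with equality for the antipodal embedding.

Equation \eqref{profile} reads
\[
\Big(\frac{dU}{dz}\Big)^2=1-\frac{1-h_c^2/9}{U^3}+\frac{hU^5-h_cU^{-3}}{\nu^2}.
\]
Integrating it for $1\ll U\ll\nu^{2/5}$ gives
\be\label{expand}
w-|v|=\Big(\Delta\,\epsilon+\frac{\eta\,v^6}{12}\Big)\big(1+o(1)\big)\qquad(\epsilon,\eta\to0).
\ee
This is uniform on each range $1/R\le|v|\le R$. For normalized $\phi$, the form \eqref{Qv} equals
\be\label{split}
Q_0[\phi]+\int(w^2-v^2)\phi^2-2(\kappa-1)\int\sgn v\;\phi^2 .
\ee
Inserting $\phi=\psi$, \eqref{expand} and \eqref{moments} gives, to leading order,
\be\label{first}
\frac{\Delta}{r}\,\epsilon+\frac{21\,r}{10}\,\frac1{\epsilon^5\nu^2}-\frac\pi2(\kappa-1).
\ee
The minimum of \eqref{first} over $\epsilon$ vanishes at the density \eqref{law}. It remains to show that this estimate is exact in both directions.

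For the upper bound, take $\epsilon$ and $\eta$ of order $\kappa-1$, and cut $\psi$ off smoothly near $|v|=|\ln(\kappa-1)|$. Since $\psi$ has Gaussian tails, the cutoff costs $o(\kappa-1)$. On this range $0\le w-|v|\le\epsilon+O(\eta(1+v^6))$ by \eqref{key} and \eqref{Qv}. Dominated convergence then shows that \eqref{split} equals \eqref{first} up to $o(\kappa-1)$.

For the lower bound, take any sequence of normalized $\phi$ with $Q<0$ and $\kappa\to1$. The first two terms of \eqref{split} are nonnegative, so both are $O(\kappa-1)$. The operator of $Q_0$ has a gap above its zero mode, so $\phi\to\psi$ in $L^2$, up to sign.

By \eqref{key}, $w\ge|v|+\delta_3\epsilon$, which forces $\epsilon\to0$. By \eqref{LT}, $(dw/dv)^2\ge(1-\epsilon^3/w^3)(1+\eta w^5)$, which then forces $\eta\to0$. Now drop $Q_0$, restrict the second term to $1/R\le|v|\le R$, use \eqref{expand}, and let $R\to\infty$. We find that the first two terms of \eqref{first} add up to at most $\frac\pi2(\kappa-1)(1+o(1))$. This proves \eqref{law} and completes result 2.

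\subsection{Moving baryons}
\label{moving}

\paragraph{Motion within the sheet.} A helical field pushes the baryons sideways. The sheet has total density $2n$. For a transverse displacement $\vec\xi$, the $D4$ action contributes
\[
2n\Big[\tfrac12M\dot{\vec\xi}^{\,2}+\vec a(0)\cdot\dot{\vec\xi}\,\Big],\qquad M=\frac{G_c}{3h_{t,c}} .
\]
This is the dust coupling studied at zero momentum in \cite{dB}.

We also allow a viscous coefficient $\Gamma_k\ge0$ and an elastic coefficient $K_k\ge0$, so that
\[
M\ddot\xi+\Gamma_k\dot\xi+K_k\xi=-\dot a(0).
\]
These coefficients model short-range forces between baryons, and their sizes will not matter. Eliminating $\xi$, the modes are the null vectors of
\be\label{pencil}
\sigma^2N+Q+\frac{2n\,\sigma^2}{M\sigma^2+\Gamma_k\sigma+K_k}\,|\phi(0)|^2 .
\ee

\paragraph{Ideal fluid.} For $\Gamma_k=K_k=0$, the form $Q$ is replaced by $Q_f=Q+(2n/M)\phi(0)^2$. The test functions of section 4.2 can be chosen with support in $v>0$, where the new term vanishes. Truncations of $ve^{-v^2/2}$, whose oscillator energy is 3, then show that every $\kappa>3/2$ is unstable at large $\nu$.

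The string value lies exactly on this threshold, so the finite-density corrections decide its stability. Let $\kappa\le3/2$. In \eqref{Qzeta} we drop the half $\zeta<0$, whose contribution is nonnegative. On the other half we use $h_t\le1$ and $G\ge\rho\equiv\zeta+\rho_0$, where $\rho_0=\delta_jG_c$ by \eqref{key}. Integration by parts gives
\[
\int_0^\infty d\zeta\,\big[\phi_\zeta^2+(q^2\rho^2-3q)\phi^2\big]
=\int_0^\infty d\zeta\,\Big[\phi_\zeta+\Big(q\rho-\frac1\rho\Big)\phi\Big]^2
+\Big(q\rho_0-\frac1{\rho_0}\Big)\phi(0)^2 .
\]
Therefore
\be
\frac{Q_f}n\ge\Big(6h_{t,c}-\frac1{\delta_j}\Big)\frac{\phi(0)^2}{G_c}.
\ee

In the LT phase the bracket is positive, since $6\delta_3>1$. In the HT phase with $U_T\le0.736\,U_c$, we have $h_c>0.6013$ and $j>5/2$. Then $6h_c\delta_j>6(0.6013)(0.2774)>1$, and the bracket is again positive. So no helical mode grows, at any density. For orientation, $U_T/U_c\simeq0.736$ is also where the chiral transition occurs at zero density \cite{ASY}.

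\paragraph{Viscous or rigid matter.} Suppose now that $\Gamma_k$ or $K_k$ is positive for each $k>0$. A growing mode then exists exactly when $Q$ takes a negative value.

First, let $Q\ge0$ and ${\rm Re}\,\sigma>0$. Divide \eqref{pencil} by $\sigma$ and take the real part. The first term is positive and the others are nonnegative, so there is no such mode.

Conversely, let $Q$ take a negative value, and consider real $\sigma>0$. The lowest eigenvalue of \eqref{pencil} relative to $N$ is continuous in $\sigma$ and positive for large $\sigma$. As $\sigma\to0$ the last term disappears, so this eigenvalue becomes negative. It therefore vanishes at some $\sigma>0$, which is a growing mode.

This proves result 3. The ideal fluid is protected only by its conserved momentum $M\dot\xi+a(0)$. The loss of this protection through friction is an instance of the classical dissipation-induced instability \cite{KM}.

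\paragraph{Radial relaxation.} The sheet is itself a constrained state, since at high density the baryons lower their energy by spreading along $s$ \cite{Rozali,Popcorn}. For any static distribution with flux $D(s)$, the form \eqref{Qs} still holds, with $W=\sqrt{U^5+D^2}$ and $E=\partial_sA_0$. Integrating the CS term by parts gives
\be\label{square}
Q=\int ds\,\Big[h_tW\Big(\partial_s\phi+\frac{2\kappa kA_0}{h_tW}\phi\Big)^2
+\frac{k^2\,(G^2-4\kappa^2A_0^2)}{h_tW}\,\phi^2\Big].
\ee

Choose the gauge in which $A_0$ tends to the chemical potential at the boundary. Adding a baryon or antibaryon at $s$ then changes the grand potential by $G/3\mp A_0$. Equilibrium therefore requires $|A_0|\le G/3$ everywhere, with equality where the baryons sit. The clouds of \cite{Rozali,dB} are of this kind.

For $\kappa\le3/2$ both terms in \eqref{square} are then nonnegative. Transverse motion of the baryons adds terms of the type shown in \eqref{pencil}, which cannot produce a growing mode when $Q\ge0$. This proves result 4.

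\subsection{The other modes}

We return to the cusp and consider $y$ together with the longitudinal gauge field. As in \cite{CDKLY}, we hold the cusp in place by imposing $y(U_c)=0$. The gauge field needs no further choice of boundary condition. Its tangential components and its flux are continuous, so no energy is lost at the cusp. The CS term does not enter this sector at quadratic order.

For static configurations without magnetic field, the DBI Hamiltonian density on each half is
\be
\mathcal H=\Big[U^5\Big(\frac1{h_4}+Px_4'^2+(\nabla x_4)^2\Big)+\frac{(D^U)^2}{h_4}
+U^3h_t\,D^iD^i+P\,(D^a\partial_ax_4)^2\Big]^{1/2},
\ee
where $a=(U,i)$ and $D^a$ is the electric flux. Put $D^a=n\,\delta^a_U+d^a$.

The variables $\dot y$ and $f_{iU}=\partial_ia_U-\partial_Ua_i$ are odd under time reversal, so they do not mix with the static ones at quadratic order. Reading their terms from \eqref{action} and expanding $\mathcal H$, we find the conserved energy density
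\be\label{H2}
2\mathcal H_2=\frac{W}{h_t\gamma}\dot y^2+\frac{h_tW}{\gamma}f_{iU}^2
+\sum_a\big[\alpha_a(\partial_ay)^2+\beta_a(d^a)^2+2\Lambda\,d^a\partial_ay\big],
\ee
with
\[
\alpha_U=\frac{WP}{h_4\gamma^3},\quad\beta_U=\frac{U^5\gamma}{W^3},\quad
\alpha_i=\frac{U^5}{W\gamma},\quad\beta_i=\frac{U^3h_t}{W\gamma},\quad
\Lambda=\frac{np}{W^2}.
\]
All four directions have the same product,
\[
\alpha_a\beta_a=\frac{U^5\,(PW^2-p^2)}{W^4}.
\]

At high density \eqref{H2} is not positive pointwise. However, the Gauss law $\partial_ad^a=0$ and the condition $y(U_c)=0$ give $\int d^a\partial_ay=0$ on each half. We may therefore replace $\Lambda$ by $\Lambda-\Lambda_c$ without changing the total energy. Using $p^2\le P_cW_c^2$, $n\le W_c$ and $P\ge P_c$, we have for $U>U_c$
\be
(\Lambda-\Lambda_c)^2=\frac{n^2p^2\,(U^5-U_c^5)^2}{W^4W_c^4}
\le\frac{P_c\,(U^5-U_c^5)^2}{W^4}<\alpha_a\beta_a .
\ee
So the conserved energy is positive definite. A growing mode must have zero energy, and hence it vanishes. This proves result 5. In particular, with the cusp held fixed there is no instability behind the low-density zero modes that \cite{CDKLY} found for some boundary conditions.

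\section{Conclusion}

We have shown that connected flavor branes with pointlike baryons held in place have the critical Chern-Simons coupling $\kappa=1$, at every temperature and separation. It is twice the QGP value because a wave that gains energy on one half of the brane must continue onto the other half, where it pays. The string coupling exceeds this threshold, so dense nuclear matter of this kind is unstable. The helical wave is its only instability among the $U(1)$ and embedding modes that are constant on $S^4$ and leave the cusp fixed.

The onset is high. Converting to physical units as in \cite{OP}, and counting both halves, the baryon density is
\[
\frac{N_f\lambda^2M_{KK}^3}{729\,\pi^4}\Big(\frac{U_c}{U_{KK}}\Big)^{5/2}\nu .
\]
For $\lambda=16.6$ and $M_{KK}=949$ MeV, our lower bound excludes the instability below $1.0\,N_f\ {\rm fm}^{-3}$ in the confined phase.

The outcome also depends on how the baryons respond. An ideal baryon fluid has no growing helical mode at the string coupling, while any viscosity or rigidity brings the instability back. Baryons that have relaxed along the holographic direction remove it altogether. This reconciles the opposite conclusions of \cite{CDKLY} and \cite{dB}.

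Our analysis is linear and uses the probe approximation with pointlike $D4$ baryons. We have not constructed the nonlinear helical state, and we have not treated displacements of the cusp or non-Abelian fluctuations. It would be interesting to know whether the bound \eqref{square} survives for a crystal of finite-size instantons.

\end{document}
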